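\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sbA}{{\boldsymbol{A}}}
\newcommand{\sbB}{{\boldsymbol{B}}}
\newcommand{\sbC}{{\boldsymbol{C}}}
\newcommand{\sbL}{{\boldsymbol{L}}}
\newcommand{\cl}[1]{{\mathsf{#1}}}
\newcommand{\bcdw}{\mathbin{\boldsymbol\cdot}}
\newcommand{\Con}{\mathit{Con}\,}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title[Epimorphisms and Negative Cones]{Epimorphisms and Negative Cones:\\ A Short Proof for Subidempotent Residuated Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Epimorphism, residuated lattice, negative cone, prime filter, Heyting algebra, De Morgan monoid, Beth definability.}
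\subjclass[2020]{Primary: 03B47, 03G25, 06F05. Secondary: 03B55, 06D20.}

\begin{document}

\begin{abstract}
Moraschini, Raftery and Wannenburg showed that a variety of subidempotent commutative residuated lattices has surjective epimorphisms if its finitely subdirectly irreducible members have finite depth and are generated by their negative cones. A short proof of this theorem is given here, allowing for an involution and for bounds. It needs only the description of congruences by filters and one application of the Prime Filter Theorem. A single lemma reduces the problem to finitely subdirectly irreducible algebras and then lowers the depth of any counterexample. No duality theory is involved, and no earlier result about epimorphisms is assumed.
\end{abstract}

\maketitle

\section{Introduction}

An epimorphism in a variety of algebras may fail to be onto, as the inclusion of $\mathbb{Z}$ in $\mathbb{Q}$ shows for rings. A variety in which this never happens is said to have the \emph{ES property}. When the variety algebraizes a logic, the ES property is equivalent to the infinite Beth property of that logic, which asks that implicit definitions be replaceable by explicit ones \cite{BH06}.

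Bezhanishvili, Moraschini and Raftery \cite{BMR17} established the ES property for all varieties of Heyting or Brouwerian algebras of finite depth. Moraschini, Raftery and Wannenburg \cite{MRW21} extended this to \emph{subidempotent} residuated lattices, with or without involution, among which are the De Morgan monoids of relevance logic. Their hypothesis is that each finitely subdirectly irreducible (FSI) member of the variety has finite depth and is generated by the elements below its neutral element $e$. The purpose of this paper is to give a simpler proof of their result, which appears below as Theorem~\ref{thm:main}.

The argument in \cite{MRW21} starts from a theorem of Campercholi \cite[Theorem~6.8]{Cam18}, proved by model-theoretic means, which locates a failure of the ES property in an FSI algebra. It continues with Esakia duality and the ES property for Brouwerian algebras. A pair of prime filters is selected by two minimizations of depth, and a case analysis shows that, in an associated quotient, the epic subalgebra omits just one or two negative elements, each covered by $e$. Finally, an endomorphism of the quotient is constructed from terms. We know of no other proof of the full theorem. (For finitely generated varieties of Heyting algebras, a short derivation from theorems of Campercholi and Kreisel is given in \cite[Section~3]{MW20}.)

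All of these steps are replaced here by Lemma~\ref{lem:key}. It says that a proper epic subalgebra stays proper modulo some prime filter of the negative cone, and that the filter can be made to contain any prescribed negative element outside the subalgebra. The first assertion moves a counterexample into an FSI algebra. The second lowers its depth, so no counterexample can have least depth.

The ingredients of the lemma have antecedents. Its first assertion recovers the case of Campercholi's reduction that is used in \cite{MRW21}; an earlier reduction of a similar kind is due to Bruns and Harding \cite{BH00}. Minimizing depth is already a feature of \cite{MRW21}. The homomorphism in Lemma~\ref{lem:epi}(\ref{epi:generated}) is a variant of the retractions in \cite{MRW21} and in the work of Carai, Kurtzhals and Moraschini \cite[Section~3]{CKM25}. The latter authors also pass to quotients in which a subalgebra stays proper, in order to study epimorphisms between finitely generated algebras. Lastly, the set $I$ in the proof of Lemma~\ref{lem:key} imitates the ideal of denominators in the local-global arguments of commutative algebra. The simplification comes from choosing one prime filter that avoids $I$.

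Sections~\ref{sec:epi}--\ref{sec:filters} contain the definitions and the elementary facts that we need. The theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:further} records some by-products.

\medskip

\noindent{\bf Notation.}
An algebra $\sbA$ has universe $A$, and $\Con\sbA$ is its lattice of congruences. If $\sbB$ is a subalgebra of $\sbA$ and $\theta\in\Con\sbA$, then $\theta|_B$ stands for $\theta\cap B^2$, while $\sbB/\theta$ is the subalgebra of $\sbA/\theta$ with universe $\{b/\theta:b\in B\}$. We call $\sbA$ \emph{FSI} if its identity relation is meet-irreducible in $\Con\sbA$. The greatest element of a lattice counts as meet-irreducible.

\section{Epimorphisms}\label{sec:epi}

Let $\cl{K}$ be a variety. A homomorphism $f\colon\sbB\to\sbA$ between members of $\cl{K}$ is a \emph{$\cl{K}$-epimorphism} if $g\circ f=h\circ f$ implies $g=h$, for all homomorphisms $g,h\colon\sbA\to\sbC$ with $\sbC\in\cl{K}$. A subalgebra of $\sbA\in\cl{K}$ is \emph{$\cl{K}$-epic} if its inclusion into $\sbA$ is a $\cl{K}$-epimorphism. The image of a $\cl{K}$-epimorphism is $\cl{K}$-epic, so the ES property fails for $\cl{K}$ exactly when some member of $\cl{K}$ has a proper $\cl{K}$-epic subalgebra.

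\begin{lemma}\label{lem:epi}
Let\/ $\cl{K}$ be a variety, $\sbB$ a\/ $\cl{K}$-epic subalgebra of\/ $\sbA\in\cl{K}$\textup{,} and\/ $\theta,\phi\in\Con\sbA$\textup{.}
\begin{enumerate}
\item\label{epi:quotient} $\sbB/\theta$ is\/ $\cl{K}$-epic in\/ $\sbA/\theta$\textup{.}
\item\label{epi:generated} If\/ $\sbB/\theta=\sbA/\theta$ and\/ $\theta|_B\subseteq\phi$\textup{,} then\/ $\theta\subseteq\phi$\textup{.}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\colon\sbA\to\sbA/\theta$ and $r\colon\sbA\to\sbA/\phi$ be the canonical surjections.

(\ref{epi:quotient}) If homomorphisms $g,h\colon\sbA/\theta\to\sbC\in\cl{K}$ agree on $\sbB/\theta$, then $g\circ q$ and $h\circ q$ agree on $\sbB$. They are therefore equal, and $g=h$ because $q$ is onto.

(\ref{epi:generated}) By the two assumptions, the rule $b/\theta\mapsto b/\phi$ (for $b\in B$) defines a homomorphism $g\colon\sbA/\theta\to\sbA/\phi$. Since $g\circ q$ and $r$ agree on $\sbB$, and $\sbA/\phi\in\cl{K}$, we have $g\circ q=r$. Thus, $\theta=\ker q\subseteq\ker r=\phi$.
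\end{proof}

\section{Residuated Structures}\label{sec:residuated}

Our terminology is that of \cite{MRW21}; for background, see \cite{GJKO07}.

\begin{definition}
A \emph{subidempotent residuated lattice} (\emph{SRL}) is an algebra $\langle A;\wedge,\vee,\bcdw,\to,e\rangle$ comprising a lattice $\langle A;\wedge,\vee\rangle$, a commutative monoid $\langle A;\bcdw,e\rangle$ and a binary operation $\to$, subject to the laws
\[
x\bcdw y\leqslant z\iff x\leqslant y\to z
\qquad\text{and}\qquad
x\leqslant e\implies x\bcdw x=x.
\]
An \emph{SIRL} has, in addition, a unary operation $\neg$ that satisfies $\neg\neg x=x$ and $x\to\neg y=y\to\neg x$. The term \emph{S[I]RL} covers both cases.
\end{definition}

We write $y\leftrightarrow z$ for $(y\to z)\wedge(z\to y)$. Every S[I]RL satisfies
\begin{align}
&(x\vee y)\bcdw z=(x\bcdw z)\vee(y\bcdw z),\label{eq:dist}\\
&x,y\leqslant e\implies x\bcdw y=x\wedge y,\label{eq:meet}\\
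&x\leqslant e\wedge(y\leftrightarrow z)\implies x\bcdw y=x\bcdw z.\label{eq:cancel}
\end{align}
Indeed, (\ref{eq:dist}) follows from residuation, and it makes $\bcdw$ isotone. For $x,y\leqslant e$, we then have
$x\wedge y=(x\wedge y)\bcdw(x\wedge y)\leqslant x\bcdw y\leqslant x\wedge y$,
which is (\ref{eq:meet}). The premise of (\ref{eq:cancel}) gives $x\bcdw y\leqslant z$ and $x\bcdw x=x$, so $x\bcdw y\leqslant x\bcdw z$, and the reverse inequality holds by symmetry.

\begin{definition}
The \emph{negative cone} of an S[I]RL $\sbA$ is the sublattice $\sbA^-$ on the set $A^-=\{a\in A:a\leqslant e\}$. We say that $\sbA$ is \emph{negatively generated} if no proper subalgebra of $\sbA$ contains $A^-$.
\end{definition}

By (\ref{eq:dist}) and (\ref{eq:meet}), the lattice $\sbA^-$ is distributive. It also carries a Brouwerian implication, which we shall not need.

\section{Filters and Depth}\label{sec:filters}

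Let $\sbL$ be a distributive lattice. Filters of $\sbL$ are non-empty by convention. A filter is \emph{prime} if its complement is closed under $\vee$, so $L$ itself is prime. We denote by $\Pr(\sbL)$ the set of prime filters, ordered by inclusion. As is well known, these are just the meet-irreducible elements in the lattice of all filters of $\sbL$.

We rely on two textbook theorems. The first is the Prime Filter Theorem (see \cite[Chapter~III]{BD74}), in the following form.

\begin{theorem}\label{thm:pft}
Let\/ $\sbL$ be a distributive lattice and\/ $u\in L$\textup{.} If\/ $I\subseteq L$ is closed under\/ $\vee$ and has no element\/ $x\geqslant u$\textup{,} then some prime filter of\/ $\sbL$ contains\/ $u$ and is disjoint from\/ $I$\textup{.}
\end{theorem}

\noindent
(If $I=\emptyset$, take $L$. Otherwise, separate $u$ from the ideal generated by $I$.)

The second describes the congruences of a residuated lattice; see \cite[Section~3.6]{GJKO07}.

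\begin{theorem}\label{thm:con}
For every S[I]RL\/ $\sbA$\textup{,} the map
\[
F\;\mapsto\;\theta_F=\{\langle a,b\rangle\in A^2: e\wedge(a\leftrightarrow b)\in F\}
\]
is an isomorphism from the filter lattice of\/ $\sbA^-$ onto\/ $\Con\sbA$\textup{.}
\end{theorem}

\noindent
(The general statement refers to convex normal submonoids of the negative cone. Here these are the filters, by commutativity and (\ref{eq:meet}). An involution has no effect on congruences, as $\neg x=x\to\neg e$.)

We write $\sbA/F$ for $\sbA/\theta_F$, and likewise $\sbB/F$ for $\sbB/\theta_F$ when $\sbB$ is a subalgebra of $\sbA$. By Theorem~\ref{thm:con}, $\Pr(\sbA^-)$ is a copy of the poset of meet-irreducible congruences of $\sbA$. In particular, $\sbA$ is FSI iff $\{e\}\in\Pr(\sbA^-)$. For $P\in\Pr(\sbA^-)$, the Correspondence Theorem now shows that
\begin{equation}\label{eq:corr}
\sbA/P\text{ is FSI}\quad\text{and}\quad\Pr((\sbA/P)^-)\cong\{Q\in\Pr(\sbA^-):P\subseteq Q\}.
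\end{equation}

\begin{definition}
The \emph{depth} of an S[I]RL $\sbA$ is the supremum of the numbers $n\in\omega$ for which $\Pr(\sbA^-)$ has a chain $P_0\subsetneq P_1\subsetneq\dots\subsetneq P_n$.
\end{definition}

This agrees with the definition in \cite{MRW21}, where $\Pr(\sbA^-)$ occurs as the underlying poset of the dual space of $\sbA^-$.

\section{The ES Property}\label{sec:main}

\begin{theorem}\label{thm:main}
\textup{(Moraschini, Raftery and Wannenburg \cite{MRW21})}
A variety\/ $\cl{K}$ of S[I]RLs has the ES property, provided that its FSI members are all negatively generated and of finite depth.
\end{theorem}

The proof rests on the next lemma, in which neither proviso is assumed.

\begin{lemma}\label{lem:key}
Let\/ $\cl{K}$ be a variety of S[I]RLs, $\sbB$ a\/ $\cl{K}$-epic subalgebra of\/ $\sbA\in\cl{K}$\textup{,} and\/ $a\in A\setminus B$\textup{.} Then\/ $\sbB/P\neq\sbA/P$ for some\/ $P\in\Pr(\sbA^-)$\textup{.} If\/ $a\leqslant e$\textup{,} we can arrange that\/ $a\in P$\textup{.}
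\end{lemma}

\begin{proof}
Put $u=a$ if $a\leqslant e$, and $u=e$ otherwise. In both cases, $u\in A^-$ and $u\bcdw a=a$. The set
\[
I=\{x\in B\cap A^-:x\bcdw a\in B\}
\]
is closed under $\vee$, by (\ref{eq:dist}). It has no element $x\geqslant u$, since this would give $a=u\bcdw a\leqslant x\bcdw a\leqslant a$, and hence $a=x\bcdw a\in B$. By Theorem~\ref{thm:pft}, there exists $P\in\Pr(\sbA^-)$ with $u\in P$ and $P\cap I=\emptyset$.

Suppose that $\sbB/P=\sbA/P$. As $P\cap B$ contains $e$ and is closed under $\wedge$, its upward closure $G$ in $\sbA^-$ is a filter. If $\langle c,d\rangle\in\theta_P|_B$, then $e\wedge(c\leftrightarrow d)\in P\cap B\subseteq G$. So, $\theta_P|_B\subseteq\theta_G$, and Lemma~\ref{lem:epi}(\ref{epi:generated}) yields $\theta_P\subseteq\theta_G$.

Choose $b\in B$ with $\langle a,b\rangle\in\theta_P$. Then $\langle a,b\rangle\in\theta_G$, which means that $x\leqslant e\wedge(a\leftrightarrow b)$ for some $x\in P\cap B$. By (\ref{eq:cancel}), $x\bcdw a=x\bcdw b\in B$. Therefore, $x\in P\cap I$, a contradiction.
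\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some member of $\cl{K}$ has a proper $\cl{K}$-epic subalgebra. Then some FSI member has one, by Lemmas~\ref{lem:key} and \ref{lem:epi}(\ref{epi:quotient}) and by (\ref{eq:corr}). Among such FSI members, let $\sbA$ have the least depth, and let $\sbB$ be a proper $\cl{K}$-epic subalgebra of $\sbA$.

As $\sbA$ is negatively generated, there exists $a\in A^-\setminus B$. Lemma~\ref{lem:key} supplies $P\in\Pr(\sbA^-)$ with $a\in P$ and $\sbB/P\neq\sbA/P$. So, $\sbA/P$ is again an FSI member of $\cl{K}$ with a proper $\cl{K}$-epic subalgebra. Now $\{e\}$ is prime, because $\sbA$ is FSI, and $\{e\}\subsetneq P$, because $a\neq e$. Every chain of prime filters containing $P$ can therefore be lengthened by adding $\{e\}$. Since $\sbA$ has finite depth, (\ref{eq:corr}) shows that $\sbA/P$ has smaller depth than $\sbA$, contrary to the choice of $\sbA$.
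\end{proof}

\section{Further Consequences}\label{sec:further}

\subsection{The two hypotheses}\

\smallskip

It is shown in \cite{MRW21} that Theorem~\ref{thm:main} becomes false if either hypothesis is omitted. The present proof reveals what survives in each case. Negative generation served only to produce an element of $A^-\setminus B$. Without it, the same argument shows that the minimal counterexample has $A^-\subseteq B$, so we obtain an exact criterion.

\begin{corollary}
Let\/ $\cl{K}$ be a variety of S[I]RLs whose FSI members have finite depth. Then\/ $\cl{K}$ lacks the ES property iff some FSI algebra\/ $\sbA\in\cl{K}$ has a proper\/ $\cl{K}$-epic subalgebra that contains\/ $A^-$\textup{.}
\end{corollary}

Finite depth served only to make the passage to quotients terminate. For that, a chain condition on a single algebra is enough, whatever the depth of the variety.

\begin{corollary}
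Let\/ $\cl{K}$ be a variety of S[I]RLs. Suppose that the FSI homomorphic images of\/ $\sbA\in\cl{K}$ are negatively generated, and that\/ $\Pr(\sbA^-)$ has no infinite strictly ascending sequence. Then\/ $\sbA$ has no proper\/ $\cl{K}$-epic subalgebra.
\end{corollary}

\begin{proof}
Suppose that $\sbB$ is one. By Lemma~\ref{lem:key} and the chain condition, there is a maximal $P\in\Pr(\sbA^-)$ such that $\sbB/P\neq\sbA/P$. The FSI algebra $\sbA/P$ is negatively generated, so its $\cl{K}$-epic subalgebra $\sbB/P$ omits a negative element. By Lemma~\ref{lem:key} again, $\sbB/P$ stays proper modulo some non-identity meet-irreducible congruence of $\sbA/P$. That congruence has the form $\theta_Q/\theta_P$, where $P\subsetneq Q\in\Pr(\sbA^-)$. Then $\sbB/Q\neq\sbA/Q$, which contradicts the maximality of $P$.
\end{proof}

\subsection{Bounds}\

\smallskip

A \emph{bounded} S[I]RL has an extra constant $\bot$, denoting its least element. The constant changes neither the congruences nor the filters of the negative cone, and Lemma~\ref{lem:epi} holds in every signature. All of the proofs above therefore apply verbatim to varieties of bounded S[I]RLs, so the bounded version of Theorem~\ref{thm:main} in \cite{MRW21} is recovered as well.

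Brouwerian algebras are the SRLs with $A=A^-$, and Heyting algebras are their bounded counterparts. Both are trivially negatively generated. Section~\ref{sec:main} thus includes a duality-free proof of the theorem in \cite{BMR17} that varieties of these algebras have the ES property whenever they have finite depth.

\end{document}
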